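\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4wide}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\Qbar{\overline{\Q}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\End{\mathrm{End}}
\def\rank{\mathrm{rank}}
\def\G{\Gamma}
\def\I{\mathcal I}
\def\D{\mathcal D}
\def\T{\mathfrak t}
\def\m{\mathfrak m}
\def\lra{\longrightarrow}
\def\Proof{\noindent{\bf Proof.} }
\def\Rem{\noindent{\bf Remark.} }
\def\qed{\hfill $\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{df}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Semistable Abelian Varieties over $\Q$\\ with Two or Three Bad Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A/\Q$ be a semistable abelian variety, of any dimension, with good
reduction outside two primes $p$ and $q$. We prove that if $\Q(A[\ell])$ is
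solvable for one prime $\ell\ge5$ not dividing $pq(p-1)(q-1)$, then $A$ is
isogenous to a product of factors of $J_0(pq)$. The case
$p\equiv1\bmod\ell$ is treated under an explicit non-splitting condition, and
there is a version for $\ell=3$ which allows three bad primes. The proofs apply
to Galois representations, and give cases of the Fontaine--Mazur conjecture in
which the dimension is not specified in advance. The GRH is not used.
\end{abstract}

\section{Introduction.}

Fontaine \cite{Fontaine} and Abrashkin \cite{Abrashkin} showed that every
nonzero abelian variety over $\Q$ has a prime of bad reduction. We shall need
two results from Fontaine's paper.

\begin{theorem}[Fontaine]\label{theorem:font}
Let $G$ be a finite flat commutative group scheme killed by a prime $\ell$.
\begin{enumerate}
\item If $G$ is defined over $\Z_\ell$, then the different of
$\Q_\ell(G)/\Q_\ell$ has valuation less than $1+1/(\ell-1)$, where $v(\ell)=1$.
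\item If $G$ is defined over $\Z$ and $3\le\ell\le17$, then $G$ has a
filtration by $\Z/\ell\Z$ and $\mu_\ell$.
\end{enumerate}
\end{theorem}

Let $N$ be squarefree. The obvious semistable abelian varieties with good
reduction outside $N$ are those isogenous to products of factors of $J_0(N)$,
and one would like to know when there are no others. When $J_0(N)=0$ there are
no others, by Brumer--Kramer \cite{BK}, Schoof \cite{Schoof} and, for $N=6$ and
$10$ under the GRH, Calegari \cite{Calegari}. Some individual levels of
positive genus have been settled since; see \cite{Schoof} for $N=11$,
\cite{Schoof15} for $N=15$ and \cite{CG} for $N=19$.

These arguments have two halves. The first uses discriminant bounds to find the
simple constituents of $A[\ell]$ for a small prime $\ell$. With or without the
GRH, it can succeed for only finitely many $N$. The second half recovers $A$
from these constituents. It amounts to a modularity lifting theorem in which the
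dimension is unknown and the Hodge--Tate weights may be repeated any number of
times, so that the usual automorphic methods do not apply. In this paper we
carry out the second half for infinite families of composite $N$, when the
constituents are $\Z/\ell\Z$ and $\mu_\ell$.

\begin{df}\label{df:good}
Let $\ell$ be an odd prime not dividing $N$. Call $(N,\ell)$ a \emph{good pair}
if one of the following holds.
\begin{enumerate}
\item[(a)] $N$ has at most two prime factors, and none is $1\bmod\ell$.
\item[(b)] $N=pq$, with $p\equiv1$ and $q\not\equiv1\bmod\ell$. Moreover, every
non-split extension over $\Z[1/q]$, killed by $\ell$, of $\Z/\ell\Z$ by
$\mu_\ell$ or of $\mu_\ell$ by $\Z/\ell\Z$, remains non-split over $\Q_p$.
\item[(c)] $\ell=3$, and $N$ has three prime factors, each $2$ or $5\bmod9$.
\end{enumerate}
\end{df}

In (b), the condition on extensions of $\Z/\ell\Z$ by $\mu_\ell$ says that $q$
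is not an $\ell$th power modulo $p$. The other condition is empty unless
$q\equiv-1\bmod\ell$, and for $\ell=3$ it follows from the first.

\begin{theorem}\label{theorem:main}
Let $(N,\ell)$ be a good pair, and let $A/\Q$ be a semistable abelian variety
with good reduction outside $N$. If $\ell\ge5$, assume that $\Q(A[\ell])/\Q$ is
solvable. If $\ell=3$, assume that $\Q(A[3],\zeta_3)/\Q(\zeta_3)$ is a
$3$-extension. Then $A$ is isogenous to a product of simple factors of $J_0(N)$.
\end{theorem}

We deduce this from a statement about Galois representations. Let $E/\Q_\ell$ be
finite, and let $W$ be a continuous finite dimensional representation of
$\Gal(\Qbar/\Q)$ over $E$, with stable lattice $T$. Call $W$ \emph{admissible}
if it is unramified outside $N\ell$, if $(\sigma-1)^2W=0$ for every $\sigma$ in
an inertia group at a prime dividing $N$, and if each $T/\ell^mT$ prolongs to a
finite flat group scheme over $\Z_\ell$. Call $W$ \emph{Eisenstein} if every
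constituent of its reduction is trivial or the mod $\ell$ cyclotomic character.
For $\ell\ge5$, an admissible representation with solvable residual image is
Eisenstein (Lemma~\ref{lemma:solvable}).

\begin{theorem}\label{theorem:galois}
Let $(N,\ell)$ be a good pair, and let $W$ be absolutely irreducible, admissible
and Eisenstein. Then $W$ is the trivial character, the cyclotomic character, or
the two dimensional representation attached to a newform of weight $2$ on
$\Gamma_0(M)$ for some $M\mid N$.
\end{theorem}

In particular, for a simple abelian variety it is enough that \emph{one}
absolutely irreducible constituent of the Tate module be Eisenstein. The
theorems have content in all three cases. For $\ell\ge5$ and
$q\equiv-1\bmod\ell$, Eisenstein newforms of level $pq$ exist by work of Ribet
and Yoo \cite{Yoo}. In case (b) with $\ell\ge5$ one has Mazur's Eisenstein
quotient of $J_0(p)$ \cite{Mazur}. An example for (c) is the curve
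$y^2+xy-2y=x^3$ of conductor $110$.

Let us compare our method with earlier ones. Schoof's criterion in
\cite{Schoof} requires all extensions of $\mu_\ell$ by $\Z/\ell\Z$ to split.
Brumer and Kramer \cite{BK} follow the toric part of the Tate module along
chains of isogenies. In \cite{BKsmall} and \cite{BKpara} they obtain constraints
on the reduction type and the dimension of semistable varieties with small
division fields. Calegari \cite{Calegari} combines the two approaches, and
for $N=10$ he reaches a contradiction even though non-split extensions exist.
His argument plays the relation $(\sigma-1)^2=0$ at one bad prime against the
same relation at the other, and it is our starting point.

We apply these relations to the $\Z_\ell$-algebra $R$ spanned by the image of
Galois, and not to a particular lattice. Global arithmetic shows that $R$ is
generated by two idempotents and one monodromy operator for each bad prime.
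Local arithmetic shows that these generators, suitably normalised, satisfy
\emph{exact} monomial relations. For a good pair there are enough relations to
force $\dim W\le2$, and we can then quote Skinner--Wiles \cite{SW}. Describing a
Galois algebra through idempotents and extension groups is a familiar device;
see Bella\"{\i}che--Chenevier \cite{BC} for the residually multiplicity free
case. In dimension two, conditions like those in (b) occur in \cite{Yoo} and in
the work of Wake and Wang-Erickson \cite{WWE}.

Our results fall short of a complete classification. We do not remove the
hypothesis on $A[\ell]$, so we do not determine all semistable abelian varieties
for any new value of $N$. Nor do we treat $\ell=2$, or arbitrarily many bad
primes. For general $N$ the method gives only a lower bound for the conductor
(section~\ref{sec:conductor}).

\subsection{Notation.}

Throughout, $\ell$ is an odd prime not dividing the squarefree integer $N$. Put
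$\G=\Gal(\Qbar/\Q)$. For each prime $p$ fix decomposition and inertia groups
$\I_p\subset\D_p\subset\G$. Let $\chi_0$ be the trivial character
$\G\to\F_\ell^*$ and $\chi_1$ the cyclotomic one. Group schemes are finite,
flat and commutative.

We use the following facts from Raynaud \cite{Raynaud} without comment. The
finite $\D_\ell$-modules which prolong to group schemes over $\Z_\ell$ are closed
under sums, subquotients and Cartier duals, and since $\ell$ is odd the
prolongation is unique and functorial. A finite $\G$-module which is unramified
outside $N\ell$ and prolongs over $\Z_\ell$ also prolongs over $\Z[1/N]$
(\cite{Mazur}, I.1). Admissibility is thus preserved by subquotients, by
extension of scalars, and by $W\mapsto W^*(1)$. The Tate module of a semistable
abelian variety with good reduction outside $N$ is admissible
(\cite{Groth}, Expos\'e IX, Prop.~3.5).

\section{The Algebra Spanned by Galois.}

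In this section $N$ is arbitrary, and $\rho:\G\to\GL(W)$ is admissible and
Eisenstein.

\subsection{Preliminaries.}

Let $R\subset\End(T)$ be the $\Z_\ell$-span of $\rho(\G)$, and let $J$ be its
Jacobson radical. Since $R$ is finite over $\Z_\ell$, we have
$J^k\subset\ell R\subset J$ for large $k$. As a left module, $R$ embeds in a sum
of copies of $T$. Hence every finite $R$-module is a subquotient of a sum of
copies of $T/\ell^mT$ for some $m$, and so prolongs over $\Z[1/N]$.

In particular, the simple $R$-modules are among $\chi_0$ and $\chi_1$, and $R/J$
is a quotient of $\F_\ell\times\F_\ell$. Lift the two idempotents to orthogonal
idempotents $e_0,e_1\in R$ with sum $1$. One of them may be zero. The dimension
of $e_iW$ is the multiplicity of $\chi_i$ in the reduction of $W$. Put
$$R_i=e_iRe_i,\qquad \m_i=e_iJe_i,\qquad \T=J/(J^2+\ell R),\qquad
\T_{ij}=e_i\T e_j.$$
If $e_i\ne0$, then $R_i$ is local, with maximal ideal $\m_i$ and residue field
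$\F_\ell$.

\begin{lemma}\label{lemma:words}
Let $X\subset\bigcup_{i,j}e_iJe_j$ be a set whose image spans $\T$. Then $R$ is
spanned over $\Z_\ell$ by $e_0$, $e_1$ and the words in $X$. For $k\ge1$, the
ideal $J^k+\ell R$ is spanned by $\ell R$ and the words of length at least $k$.
\end{lemma}

\Proof We have $R=\Z_\ell e_0+\Z_\ell e_1+J$, and the words of length $k$ span
$J^k$ modulo $J^{k+1}+\ell R$. Since a power of $J$ lies in $\ell R$, this gives
the second statement, and gives the first modulo $\ell R$. Now apply Nakayama's
lemma. \qed

Let $f$ be a linear form on $\T_{ij}$. Extend it by zero to
$R/(J^2+\ell R)=\F_\ell e_0\oplus\F_\ell e_1\oplus\bigoplus\T_{kl}$, and view it
as a function on $R$. Then
$$r\longmapsto\begin{pmatrix}\chi_i(r)&f(r)\\0&\chi_j(r)\end{pmatrix}$$
is a ring homomorphism. It defines an extension of Galois modules
$$0\lra\chi_i\lra M_f\lra\chi_j\lra0,$$
which is killed by $\ell$ and prolongs over $\Z[1/N]$. If $f\ne0$, then
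$JM_f\ne0$, and so the extension is not split.

\subsection{Generators.}

Let $p\mid N$. The group $\rho(\I_p)$ is unipotent, hence a quotient of the tame
group $\Z_\ell(1)$. Choose $\sigma_p\in\I_p$ mapping to a generator of
$\Z_\ell(1)$, and put $n_p=\rho(\sigma_p)-1$. Let $\phi_p\in R$ be the image of
an arithmetic Frobenius element at $p$. Since $\rho(\sigma_p)^p=1+pn_p$, we have
\begin{equation}\label{eq:tame}
n_p^2=0,\qquad \phi_pn_p=p\,n_p\phi_p.
\end{equation}
Note that $n_p\in J$, and that $M_f$ is unramified at $p$ exactly when
$f(n_p)=0$.

\begin{lemma}\label{lemma:span}
The elements $e_in_pe_j$, for $p\mid N$, span $\T_{ij}$.
\end{lemma}

\Proof Suppose that $f$ vanishes on all of them. Then $M_f$ prolongs over $\Z$,
and we must show that it splits. If $i=j=0$ it is \'etale, and splits by
Minkowski's theorem. The case $i=j=1$ is dual to this. Extensions of $\Z/\ell\Z$
by $\mu_\ell$ killed by $\ell$ are classified by $\Z^*/(\Z^*)^\ell$, which is
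trivial.

Finally, an extension of $\mu_\ell$ by $\Z/\ell\Z$ splits over $\Z_\ell$, by the
connected--\'etale sequence. If it did not split globally, it would cut out an
unramified extension of $\Q(\zeta_\ell)$ of degree $\ell$, with
$\Gal(\Q(\zeta_\ell)/\Q)$ acting on its group through $\chi_1^{-1}$. For
$\ell\ge5$ this contradicts Herbrand's theorem, as $B_2=1/6$. For $\ell=3$ the
class number is one. \qed

\subsection{Relations.}

\begin{lemma}\label{lemma:local}
Let $p\mid N$, with $p\not\equiv1\bmod\ell$. After conjugating the pair
$(\phi_p,n_p)$ by an element of $1+J$, we may assume that $\phi_p$ commutes with
$e_0$ and $e_1$, and that
$$n_p=b_p+c_p,\qquad b_p\in e_1Je_0,\quad c_p\in e_0Je_1,\qquad
b_pc_p=c_pb_p=0.$$
If moreover $p\not\equiv-1\bmod\ell$, then $c_p=0$.
\end{lemma}

\Proof The residual eigenvalues $1$ and $p$ of $\phi_p$ are distinct. By Hensel's
lemma there are orthogonal idempotents $\epsilon_0,\epsilon_1\in\Z_\ell[\phi_p]$
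with sum $1$, such that $(\phi_p-p^i)\epsilon_i\in J$ and
$\epsilon_i\equiv e_i\bmod J$. On $\epsilon_iR\epsilon_j$, the map
$r\mapsto\phi_pr-p\,r\phi_p$ differs from multiplication by $p^i-p^{j+1}$ by a
topologically nilpotent operator. By (\ref{eq:tame}) it kills
$\epsilon_in_p\epsilon_j$, so this element is zero unless
$p^i\equiv p^{j+1}\bmod\ell$. Thus it is zero when $i=j$, and also when
$(i,j)=(0,1)$ and $p^2\not\equiv1$.

Now conjugate by $u=e_0\epsilon_0+e_1\epsilon_1\in1+J$, which satisfies
$u\epsilon_i=e_iu$. The products $c_pb_p$ and $b_pc_p$ are the diagonal blocks of
$n_p^2=0$. \qed

From now on we make this replacement at every such $p$. The conjugating element
depends on $p$. However, the relations (\ref{eq:tame}) and the class of $n_p$ in
$\T$ are unchanged, so Lemma~\ref{lemma:span} still holds. The value $f(\phi_p)$
is also unchanged when $f$ is a form on $\T_{00}$, because $R$ then acts on $M_f$
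through a commutative ring.

Our main ingredient is the following result, which is proved in
sections~\ref{sec:two} and \ref{sec:three}.

\begin{theorem}\label{theorem:comm}
If $(N,\ell)$ is a good pair and $W$ is irreducible, then $R_0$ is commutative.
\end{theorem}

\subsection{Proof of Theorem~\ref{theorem:galois}.}

Let $W$ be absolutely irreducible. By Burnside's theorem $R$ spans $\End_E(W)$,
and so $R_0$ spans $\End_E(e_0W)$. Theorem~\ref{theorem:comm} then shows that
$\chi_0$ occurs at most once in the reduction of $W$. Applying this to $W^*(1)$,
we find that $\chi_1$ also occurs at most once. Hence $\dim W\le2$.

Suppose that $\dim W=1$. Then $W$ is unramified outside $\ell$. If its reduction
is $\chi_0$, then each $T/\ell^mT$ is \'etale over $\Z$, and $W$ is trivial.
Otherwise $W^*(1)$ is trivial.

Suppose that $\dim W=2$, so that the semisimplified reduction is
$\chi_0\oplus\chi_1$. The connected part of $T/\ell^mT$ over $\Z_\ell$ is
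filtered by $\mu_\ell$, and is therefore of multiplicative type. Writing
$\varepsilon$ for the $\ell$-adic cyclotomic character, we get
$$\rho|_{\I_\ell}\simeq\begin{pmatrix}\varepsilon&*\\0&1\end{pmatrix}.$$
The character $\varepsilon^{-1}\det\rho$ is unramified everywhere, hence trivial.
We may now apply the main theorem of \cite{SW}.

\begin{theorem}[Skinner--Wiles]
Let $\ell$ be odd, and let $\rho:\G\to\GL_2(E)$ be continuous, irreducible and
finitely ramified, with semisimplified reduction $1\oplus\chi$. Suppose that
$\chi|_{\D_\ell}\ne1$, that
$\rho|_{\I_\ell}\simeq\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$,
and that $\det\rho=\psi\varepsilon^{k-1}$ is odd, where $k\ge2$ and $\psi$ has
finite order. Then $\rho$ comes from a modular form.
\end{theorem}

In our case the newform has weight $2$ and trivial character. By local--global
compatibility \cite{Carayol,Saito}, its level is prime to $\ell$ and equal to the
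conductor of $W$. This conductor divides $N$, since inertia at each $p\mid N$
acts unipotently. \qed

\section{Two Bad Primes.}\label{sec:two}

\subsection{Neither Prime is $1\bmod\ell$.}

We may assume that $N=pq$; if $N$ has fewer factors, take the missing operators
to be zero. By Lemmas~\ref{lemma:words}, \ref{lemma:span} and \ref{lemma:local},
$R$ is generated by $e_0$, $e_1$, $b_p$, $b_q$, $c_p$ and $c_q$. A word lying in
$R_0$ is a product of factors of the form $c_*b_*$. Since $c_pb_p=c_qb_q=0$, the
algebra $R_0$ is generated by $c_pb_q$ and $c_qb_p$. These commute, because
$$(c_pb_q)(c_qb_p)=c_p(b_qc_q)b_p=0,\qquad (c_qb_p)(c_pb_q)=c_q(b_pc_p)b_q=0.$$
This proves Theorem~\ref{theorem:comm} in case (a).

\subsection{One Prime is $1\bmod\ell$.}

Now assume (b). Lemma~\ref{lemma:local} applies to $q$ but not to $p$. Write
$$x=e_0n_pe_0,\qquad c=e_0n_pe_1,\qquad b=e_1n_pe_0,\qquad y=e_1n_pe_1.$$
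The elements $x,y,b,c,b_q,c_q$ span $\T$, and $n_p^2=0$ gives
\begin{equation}\label{eq:blocks}
cb=-x^2,\qquad cy=-xc,\qquad yb=-bx.
\end{equation}

\begin{lemma}\label{lemma:either}
Either $b_q=0$ or $c_q=0$.
\end{lemma}

\Proof Put $F=e_0\phi_q\in R_0$. We claim that $F-e_0$ spans $\T_{00}$. A nonzero
form $f$ on $\T_{00}$ gives a nonzero homomorphism $\G\to\F_\ell$. This is
unramified at $\ell$ because $M_f$ is \'etale there, and at $q$ because
$e_0n_qe_0=0$. So it cuts out the subfield of $\Q(\zeta_p)$ of degree $\ell$.
Since $q$ is not an $\ell$th power modulo $p$, we have
$f(F-e_0)=f(\phi_q)\ne0$, and the claim follows.

Let $I$ be the two-sided ideal generated by $b_q$ and $c_q$, and let
$S=e_0(R/I)e_0$. By (\ref{eq:blocks}) we have $cy^jb=\pm x^{j+2}$. Thus $S$ is
generated by $x$, and the image of $e_0(J^2+\ell R)e_0$ in $S$ lies in
$(x^2,\ell)$. By the claim, $x\in\Z_\ell(F-e_0)+(x^2,\ell)$ in $S$. Hence $S$ is
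also generated by $F$.

Next, (\ref{eq:tame}) gives $\phi_qb_q=q\,b_qF$. Therefore, for all $j\ge0$,
$$b_qF^jc_q=q^{-j}\phi_q^j\,b_qc_q=0.$$
Since every element of $R_0$ is a polynomial in $F$ modulo $I$, we conclude that
$b_qRc_q\subset b_qIc_q$. Let $\mathfrak a$ be the two-sided ideal generated by
$b_qRc_q$. The group $b_qIc_q$ is spanned by elements of the two types
$$(b_qr)(b_qr'c_q)\in J\mathfrak a,\qquad (b_qrc_q)(r'c_q)\in\mathfrak aJ.$$
So $\mathfrak a\subset J\mathfrak a+\mathfrak aJ$. It follows that
$\mathfrak a\subset J^k$ for every $k$, and thus $\mathfrak a=0$.

If $c_q\ne0$, then $Rc_qW$ is a nonzero subrepresentation of $W$ killed by $b_q$.
As $W$ is irreducible, $b_q=0$. \qed

We shall now show that $R_0=\Z_\ell[x]$. Put $\mathfrak k=\m_0^2+\ell R_0$. By
the argument of Lemma~\ref{lemma:words}, it suffices to show that $x$ spans
$\m_0/\mathfrak k$.

Suppose first that $c_q=0$, and put $z=cb_q$. A word in $x,y,b,c,b_q$ lying in
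$R_0$ is a product of factors
$$x,\qquad cy^jb=\pm x^{j+2},\qquad cy^jb_q=\pm x^jz.$$
Hence $x$ and $z$ span $\m_0/\mathfrak k$. Moreover, every such word of length at
least three lies in $\m_0^2$, so that
\begin{equation}\label{eq:cube}
e_0(J^3+\ell R)e_0\subset\mathfrak k.
\end{equation}
We must prove that $z\in\mathfrak k$. If $b_q$ is a multiple of $b$ in $\T$, this
follows from (\ref{eq:cube}) and $cb=-x^2$. If not, choose a form $f$ on
$\T_{10}$ with $f(b)=0$ and $f(b_q)=1$. Then $M_f$ is non-split and prolongs over
$\Z[1/q]$. By (b) it remains non-split over $\Q_p$. Since it is unramified at
$p$, this means that $\beta:=f(\phi_p)\ne0$.

As $p\equiv1\bmod\ell$, the element $\psi=\phi_p-1$ lies in $J$, and
$$\psi\equiv a_1x+a_2y+a_3b+a_4c+\beta b_q \pmod{J^2+\ell R}$$
for some $a_i\in\F_\ell$. By (\ref{eq:tame}), $n_p\psi-\psi n_p\in\ell R$. Multiply
on both sides by $e_0$ and use (\ref{eq:cube}). This gives
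$$(a_3-a_4)\,cb+\beta z\in\mathfrak k,$$
and so $z\in\mathfrak k$.

Suppose next that $b_q=0$, and put $z=c_qb$. This time $c_qy^jb=\pm zx^j$, so
again $x$ and $z$ span $\m_0/\mathfrak k$ and (\ref{eq:cube}) holds. If $c_q$ is a
multiple of $c$ in $\T$, then $z\in\mathfrak k$. Otherwise choose $f$ on $\T_{01}$
with $f(c)=0$ and $f(c_q)=1$. Condition (b) gives $\beta:=f(\phi_p)\ne0$, and the
same calculation gives $(a_3-a_4)cb-\beta z\in\mathfrak k$. This proves
Theorem~\ref{theorem:comm} in case (b).

\section{$\ell=3$.}\label{sec:three}

In this section $\ell=3$, and every prime factor of $N$ is $2$ or $5\bmod9$.
There is then an extra global relation, which makes room for a third prime.

\begin{lemma}\label{lemma:sum}
Let $N>1$. The elements $b_p\in e_1Je_0$ and $c_p\in e_0Je_1$ may be modified so
that they still span $\T$, still satisfy $b_pc_p=c_pb_p=0$, and in addition
$$\sum_{p\mid N}c_p=0\quad\text{in }R.$$
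\end{lemma}

\Proof There is nothing to prove if $e_0$ or $e_1$ is zero. Let $f$ be a form on
$\T_{01}$. Since $\chi_1^{-1}=\chi_1$, the class of $M_f$ is the Kummer class of
an element $d\in\Q^*/(\Q^*)^3$. By the connected--\'etale sequence $d$ is a cube
in $\Q_3$. Thus $d=\prod_{p\mid N}p^{a_p}$ with $d^2\equiv1\bmod9$. As
$p^2\equiv1\pm3\bmod9$, this is a relation $\sum\pm a_p=0$ in $\F_3$. Also
$f(c_p)=\pm a_p$, and none of the signs depend on $f$. After changing the signs of
some of the $c_p$, we therefore have $\sum c_p=0$ in $\T$.

Fix a prime $r\mid N$. Then $\T$ is spanned by all the $b_p$ together with the
$c_p$ for $p\ne r$. A word of length at least two in these elements, lying in
$e_0Re_1$, begins with some $c_p$ and continues with an element of $\m_1$. By
Lemma~\ref{lemma:words},
$$e_0(J^2+3R)e_1\subset\sum_{p\ne r}c_p\m_1.$$
So there are units $v_p\in e_1+\m_1$ of $R_1$ such that
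$c_r+\sum_{p\ne r}c_pv_p=0$. For $p\ne r$, replace $(b_p,c_p)$ by
$(v_p^{-1}b_p,\,c_pv_p)$. The classes in $\T$ do not change, and both products
remain zero. \qed

Assume now that $N$ has three prime factors. For $p\mid N$, let $p'$ and $p''$ be
the other two. Lemma~\ref{lemma:sum} shows that
$$z_p:=c_{p'}b_p=-c_{p''}b_p,$$
and the three elements $z_p$ generate $R_0$. If $p\ne q$, then $z_q=\pm c_pb_q$,
and so
$$z_pz_q=\pm c_{p'}(b_pc_p)b_q=0.$$
Hence $R_0$ is commutative, and the proof of Theorem~\ref{theorem:comm} is
complete.

With only two primes, the same relation rules out abelian varieties altogether.

\begin{cor}\label{cor:ten}
Let $p$ and $q$ be primes, each $2$ or $5\bmod9$. No nonzero semistable abelian
variety $A/\Q$ with good reduction outside $pq$ has $A[3]$ filtered by $\Z/3\Z$
and $\mu_3$.
\end{cor}

\Proof Let $W$ be an absolutely irreducible constituent of the Tate module. Since
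$c_p=-c_q$, all the products $c_*b_*$ vanish, and so $e_0Re_1Re_0=0$. By
Burnside's theorem one of the $e_i$ is zero, and then $R=\Z_3$. Thus $W$ is the
trivial or the cyclotomic character, which contradicts the Weil bounds. \qed

For $pq=10$, this is the second half of the argument of \cite{Calegari}.

\section{Solvable Division Fields.}

\subsection{Simple Constituents.}

\begin{lemma}\label{lemma:solvable}
Let $\ell\ge5$, and let $N$ be arbitrary. An admissible representation with
solvable residual image is Eisenstein.
\end{lemma}

\Proof Let $V$ be an irreducible constituent of the reduction over
$\overline{\F}_\ell$, and let $G$ be the image of $\G$ in $\GL(V)$. Then $G$ has
no nontrivial normal $\ell$-subgroup. We use two results of Hall and Higman about
such solvable groups (\cite{HH}, Theorem B and Lemma 1.2.3). An element of order
$\ell$ has minimal polynomial of degree at least $\ell-1$, and the largest normal
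subgroup $H$ of order prime to $\ell$ contains its centraliser.

Since $\ell-1>2$, the first result shows that $V$ is unramified outside $\ell$.
So the simple $\F_\ell[\G]$-module which gives rise to $V$ prolongs over $\Z$. If
$\ell\le17$ we are done by Theorem~\ref{theorem:font}. Assume that $\ell\ge19$.

Write the image of $\I_\ell$ in $G$ as $P\rtimes\langle t\rangle$, where $P$ is
an $\ell$-group and $t$ has order prime to $\ell$. By \cite{Raynaud}, Cor.~3.4.4,
each tame character of $V$ has the form $\theta^{\sum a_i\ell^i}$, where $\theta$
is fundamental of some level $h$, and $a_i\in\{0,1\}$ for $0\le i<h$. Identify
$\overline{\F}_\ell^{\,*}$ suitably with a group of complex roots of unity. Then
the eigenvalues of $t$ lie in the arc
$$\Omega=\{e^{2\pi is}:0\le s\le1/(\ell-1)\}.$$
This arc contains no coset of a nontrivial group of roots of unity.

We first observe that $G$ is generated by the conjugates of $t$. A cyclic
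extension of $\Q_\ell^{unr}$ of degree $\ell$ has different of valuation at least
$2(\ell-1)/\ell$, which exceeds the bound in Theorem~\ref{theorem:font}. So
$P\rtimes\langle t\rangle$ has no quotient of order $\ell$. A quotient of $G$ in
which $t$ becomes trivial is therefore unramified everywhere, and is trivial.

Next, every abelian normal subgroup $B$ of $G$ is scalar. Indeed, $G$ permutes
the eigenspaces of $B$ transitively. An orbit of $t$ of length $k>1$ would put a
coset of the $k$th roots of unity inside $\Omega$. So $t$ fixes every eigenspace.
Hence so does $G$, and there is only one.

The group $H\langle t\rangle$ has order prime to $\ell$, and we may lift its
action on $V$ to a unitary representation with the same eigenvalues. Recall from
the usual proof of Jordan's theorem that two elements of a finite unitary group
commute if each is at operator distance less than $1/2$ from the identity. The
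elements of $H$ with this property are characterised by their eigenvalues. So
they generate an abelian subgroup which is normal in $G$, and they are scalars.

Now $t$ is within $\pi/(\ell-1)$ of a scalar. For any $g\in H$ we therefore have
$$\|gtg^{-1}t^{-1}-1\|\le2\pi/(\ell-1)<1/2.$$
Thus $gtg^{-1}=\zeta t$ for a scalar $\zeta$. The eigenvalues of $t$ are stable
under multiplication by $\zeta$, so $\zeta=1$. Hence $t$ centralises $H$, lies in
the centre of $H$, and is scalar. It follows that $G$ is scalar. So $V$ is a
character unramified outside $\ell$, that is, a power of $\chi_1$. By the
description of the tame characters it is $\chi_0$ or $\chi_1$. \qed

\subsection{Proof of Theorem~\ref{theorem:main}.}

Let $B$ be a simple isogeny factor of $A$, and let $W$ be an absolutely
irreducible constituent of $V_\ell(B)\otimes E$, for $E$ large enough. Then $W$
is admissible. For $\ell\ge5$ it is Eisenstein by Lemma~\ref{lemma:solvable}. For
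$\ell=3$, a normal $3$-subgroup acts trivially on every simple module, so $\G$
acts on the residual constituents through $\Gal(\Q(\zeta_3)/\Q)$, and $W$ is again
Eisenstein.

By the Weil bounds, $W$ is neither trivial nor cyclotomic. So
Theorem~\ref{theorem:galois} shows that $W$ occurs in $V_\ell(J_0(N))\otimes E$.
By Faltings \cite{Faltings}, Tate modules are semisimple and their homomorphisms
are spanned by those of the abelian varieties. Hence there is a nonzero map
$B\to J_0(N)$. \qed

\subsection{Arbitrary $N$.}\label{sec:conductor}

With more bad primes our relations no longer force $R_0$ to be commutative, but
the generators alone still bound the dimension. The following is a variant of an
inequality of Brumer and Kramer \cite{BKpara}.

\begin{cor}
Let $A/\Q$ be a semistable abelian variety of dimension $d$, with good reduction
at a prime $\ell\ge5$, and with $\Q(A[\ell])/\Q$ solvable. Let $t_p$ be its toric
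rank at $p$. Then
$$d\le\sum_{p\equiv\pm1\bmod\ell}t_p.$$
In particular, the conductor of $A$ is at least $11^d$.
\end{cor}

\Proof We may assume that $A$ is simple. Let $W$ be an absolutely irreducible
constituent of its Tate module, and put
$$U=e_1W+\sum_{p\equiv\pm1}e_0n_pW.$$
By Lemma~\ref{lemma:local}, every generator $e_in_pe_j$ maps $W$ into $U$, so $U$
is stable under $R$. If $U$ were zero, then $\G$ would act on $W$ through a
character which is unramified everywhere, and this is impossible. So $U=W$, and
$\dim e_0W\le\sum_{p\equiv\pm1}\rank(n_p|W)$. Adding the same inequality for
$W^*(1)$ gives
$$\dim W\le2\sum_{p\equiv\pm1}\rank(n_p|W).$$

Let $K$ be the centre of $\End(A)\otimes\Q$. Both $V_\ell(A)$ and its toric part
at $p$, which is the image of $\sigma_p-1$, are free over $K\otimes\Q_\ell$. By
Faltings, the eigenspaces of $K$ in $V_\ell(A)\otimes\Qbar_\ell$ are isotypic.
Hence $\rank(n_p|W)/\dim W=t_p/2d$, and the first claim follows. The second holds
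because a prime congruent to $\pm1$ modulo $\ell$ is at least $11$. \qed

\Rem Powers of $X_0(11)$ attain this bound with $\ell=5$. For a general abelian
variety, Mestre \cite{Mestre} obtains the bound $10^d$ by assuming the expected
analytic properties of the $L$-function.

\end{document}
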